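\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{notn}[lem]{Notation}
\newtheorem*{defn*}{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{introprop}[introtheorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
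\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Supports of Whittaker distributions]{Supports of Whittaker distributions and vanishing on spherical spaces over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a local field of characteristic different from $2$ and $3$. We prove that a non-zero $\fz$-finite distribution on $G$ that is equivariant under a non-degenerate character of a maximal unipotent subgroup has Zariski dense support. In fact, the support does not lie in an analytic hypersurface near any of its points.

This extends a vanishing theorem of Aizenbud and Gourevitch from split real groups to all these groups, and removes the spherical subgroup from its hypotheses.

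As an application, spherical Bessel functions are non-zero for every spherical subgroup. Over $p$-adic fields this answers a question of Aizenbud, Gourevitch and Kemarsky. We also give a counterexample to the two multiplicity conjectures that accompanied the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $F$ be a local field of characteristic different from $2$ and $3$. Let $\bG$ be a connected reductive group over $F$, let $\bP$ be a minimal parabolic $F$-subgroup, and let $\bU$ be its unipotent radical. Write $G,P,U$ for the groups of $F$-points. Let $\fz$ be the center of the universal enveloping algebra if $F$ is archimedean, and the Bernstein center otherwise. A distribution $\xi$ on $G$ is \emph{$\fz$-finite} if $\dim\fz\xi<\infty$. We prove the following strengthening of the main theorem of \cite{AG}.

\begin{introtheorem}\label{thm:main}
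Let $\psi$ be a non-degenerate character of $U$, and let $\xi$ be a $\fz$-finite left $(U,\psi)$-equivariant distribution on $G$. Let $Q$ be an $F$-analytic function on an open set $\Omega\subset G$. If $Q$ vanishes on $\Omega\cap\Supp\xi$, then $Q$ vanishes on a neighborhood of $\Omega\cap\Supp\xi$.

In particular, if $\xi\neq0$ then $\Supp\xi$ is Zariski dense in $\bG$, and is not contained in a countable union of analytic submanifolds of positive codimension.
\end{introtheorem}

The group need not be quasi-split, $\xi$ need not be tempered, and no equivariance on the right is assumed. For $F=\R$ we also show that a smooth function that vanishes on $\Supp\xi$ vanishes there to infinite order. The proof in this case is local, and applies to any Lie group with the same Lie algebra.

We call an algebraic subgroup $\bH\subset\bG$ \emph{spherical} if $\bP\times\bH$ has an open orbit in $\bG$. We then denote by $Z\subset G$ the set of $F$-points outside this orbit. In characteristic zero, $Z$ is the union of the non-open $P\times H$-double cosets.

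\begin{introcor}\label{cor:spher}
Let $\bH$ be spherical and let $\xi$ be as in Theorem \ref{thm:main}. Then $\Supp\xi$ is the closure of $\Supp\xi\setminus Z$. In particular, if $\xi$ is supported on $Z$ then $\xi=0$.
\end{introcor}

The main theorem of \cite{AG} is the last assertion for $F=\R$, $G$ split, and $\xi$ a $\fz$-eigen distribution that is also right equivariant under a character of $H$.

Non-degeneracy cannot be dropped: a Haar measure on $P$ is $\fz$-eigen and left $U$-invariant. Nor does the support have to be all of $G$, as the Whittaker functions of supercuspidal representations show. We do not know whether Theorem \ref{thm:main} holds in characteristics $2$ and $3$, where one of our lemmas fails (see \S\S\ref{subsec:gen}). We also do not decide whether $\Supp\xi$ must have positive measure.

\subsection{Non-vanishing of spherical Bessel functions}

\begin{defn*}
Let $\pi$ be an irreducible smooth admissible representation of $G$ (Fr\'echet of moderate growth if $F$ is archimedean), with contragredient $\tilde\pi$. For a continuous functional $\phi$ on $\pi$ and a continuous $(U,\psi)$-equivariant functional $v$ on $\tilde\pi$, put
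$$\xi_{v,\phi}(\rho):=\langle v,\pi^*(\rho)\phi\rangle,\qquad \rho\in C_c^\infty(G).$$
If $\phi$ is equivariant under a character of a spherical subgroup $H$, then $j_{v,\phi}:=\xi_{v,\phi}|_{G\setminus Z}$ is called the \emph{spherical Bessel function}.
\end{defn*}

\begin{introcor}\label{cor:Bessel}
If $v\ne0$ and $\phi\ne0$, then $\xi_{v,\phi}$ has non-zero restriction to every non-empty Zariski open subset of $G$. In particular $j_{v,\phi}\neq0$, for every spherical subgroup.
\end{introcor}

\subsection{Related results}

The group case over archimedean fields goes back to Shalika \cite[\S2]{Sha}. Spherical subgroups of split real groups were treated in \cite{AG}, and those of quasi-split real groups by Lu \cite{Lu}. For the $D$-module aspect of the group case see \cite{Li}.

Over $p$-adic fields, Lapid and Mao \cite[Appendix A]{LM} proved non-vanishing of Bessel functions in the group case. Aizenbud, Gourevitch and Kemarsky \cite{AGK} proved it for subgroups of Galois type in quasi-split groups, and obtained a partial result for other spherical subgroups. They use only that the wave-front set of a $\fz$-finite distribution is nilpotent \cite{AGS}. At the end of \cite[\S4]{AGK} they observe that this property is insufficient for the pair $(GL_{2n},GL_n\times GL_n)$, and raise the question of non-vanishing for general $H$. Corollary \ref{cor:Bessel} answers it.

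As in \cite{AG}, we combine nilpotence of the characteristic directions with Shalika's use of the Casimir element. There are two new points. First, we replace the stratification by double cosets with the Lie algebra of vector fields tangent to the support, in the spirit of Bony's work on unique continuation \cite{Bon}. Second, we give a non-archimedean substitute for Shalika's argument. It uses the compact subgroups of Rodier \cite{Rod} and M{\oe}glin--Waldspurger \cite{MW}, and a form of an intertwining argument of Howe \cite{How}.

\subsection{Relation with multiplicities in symmetric spaces}

Let $(G,H)$ be a real symmetric pair with $G$ quasi-split, and let $k$ be the number of open Borel orbits on $G/H$. Two conjectures are stated in \cite[\S1.4]{AG}. The first is that $\dim(\pi^*)^H\le k$ for all irreducible $\pi$. The second is that $k$ also bounds the dimension of each $\fz$-eigenspace of $(U,\psi)$-equivariant distributions on $G/H$. In this generality both are false.

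\begin{introprop}\label{prop:counter}
There is an algebraic involution $\theta$ of $G=GU(1,1)\times\R^\times$ such that $H=G^\theta$ has $k=1$, and an irreducible generic representation $\pi$ of $G$ with $\dim(\pi^*)^H\geq2$. For this pair both conjectures fail.
\end{introprop}

Thus the condition $k=1$, which is necessary for the Gelfand property \cite{Car}, is not sufficient over $\R$. The example says nothing about complex symmetric pairs, for which see \cite{LXY,Ge}.

\section{Preliminaries}

\subsection{Conventions}\label{subsec:conv}

\begin{itemize}
\item The case $F=\C$ reduces to $F=\R$ by restriction of scalars. So $F$ is either $\R$ or non-archimedean. We write $F_s$ for a separable closure of $F$.
\item For non-archimedean $F$ we fix a uniformizer $\varpi$, with $|\varpi|=q^{-1}$, and a non-trivial additive character $\psi_F$.
\item Bold letters denote algebraic groups, ordinary letters their $F$-points, and Gothic letters their Lie algebras over $F$.
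\item Let $\bA\subset\bP$ be a maximal split torus, $\bM$ its centralizer, and $\bar\bP=\bM\bar\bU$ the opposite parabolic. Let $\Delta$ be the set of simple roots of $\bA$ in $\fu$. Let $\g_j$ be the sum of the root spaces of height $j$, with $\g_0=\fm$, and let $X_j\in\g_j$ be the components of $X\in\g$. We view $\g_j^*$ as a subspace of $\g^*$. We fix a cocharacter $\gamma$ of $\bA$ and $d\geq1$ with $\langle\alpha,\gamma\rangle=d$ for all $\alpha\in\Delta$.
\item An element of $\g_1^*\otimes F_s$ or of $\g_{-1}\otimes F_s$ is \emph{non-degenerate} if all its components, indexed by $\Delta$, are non-zero.
\item Let $\ell:U\to\g_1$ be the $A$-equivariant algebraic homomorphism whose differential is the projection. A \emph{non-degenerate character} of $U$ is $\psi=\exp\circ f\circ\ell$ with $f\in\g_1^*\otimes\C$ non-degenerate if $F=\R$, and $\psi=\psi_F\circ f\circ\ell$ with $f\in\g_1^*$ non-degenerate otherwise. This is the usual notion, cf.\ \cite{BH}.
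\item Distributions are identified with generalized functions by a Haar measure. Equivariance means $\xi(ug)=\psi(u)\xi(g)$ for $u\in U$.
\item Elements of $\g$ act on functions as right-invariant vector fields. The differential $dQ(x)\in\g^*$ is given by $X\mapsto XQ(x)$.
\end{itemize}

\subsection{Nilpotent functionals}

Put $\cN:=\bigcup_{g\in G}(\Ad(g)\fp)^\perp\subset\g^*$.

\begin{lem}\label{lem:nilp}
\begin{enumerate}[(i)]
\item If $Y\in\cN$ vanishes on $\bar\fu$, then it vanishes on $\fm$.
\item Let $f\in\g_1^*$ be non-degenerate. There is a non-degenerate $V\in\g_{-1}\otimes F_s$ such that $e(V)=0$ for every $e\in\g_{-1}^*$ with $f+e\in\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Y$ vanish on $\Ad(g)\fp$. By the Bruhat decomposition, $g\in\bar uwP$ with $\bar u\in\bar U$ and $w$ normalizing $\bA$. Then $Y$ vanishes on $\Ad(\bar u)\fm+\bar\fu=\bar\fp$.

(ii) We use the Casimir tensor, taking some care in positive characteristic. Extend scalars to $F_s$ and choose a maximal torus $\bT\supset\bA$. Let $\beta_i$ be simple roots of $\bT$ and $\omega_i^\vee$ the fundamental coweights. Normalize the invariant scalar product so that the short roots of each simple factor have $(\beta,\beta)=2$. In a Chevalley basis of the Lie algebra $\g_{ad}$ of the adjoint group, the Casimir tensor is
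$$\sum_{\beta}\frac{(\beta,\beta)}2\,E_\beta\otimes E_{-\beta}+\sum_{i,j}(\beta_i,\beta_j)\,\omega_i^\vee\otimes\omega_j^\vee .$$
It is integral and invariant over $\mathbb Q$, hence invariant over $\Z$. So it defines an invariant symmetric form $\kappa$ on $\g_{ad}^*$. As $(\beta,\beta)/2\in\{1,2,3\}$, the form pairs opposite root spaces perfectly.

The map $\g\to\g_{ad}$ is bijective on root spaces, and its image contains the coroots $H_{\beta_i}$. So an element $\mu$ of the kernel of $\g_{ad}^*\to\g^*$ lies in $\ft_{ad}^*$ and satisfies $\kappa(\mu,\beta_i)=\frac12(\beta_i,\beta_i)\mu(H_{\beta_i})=0$. It therefore lies in the radical of $\kappa$. Hence $\kappa$ descends to a $G$-stable subspace of $\g^*$ containing all $\g_j^*$ with $j\neq0$.

By invariance, $\kappa(\g_i^*,\g_j^*)=0$ unless $i+j=0$. Thus $\kappa$ vanishes on $\fp^\perp$, and $\kappa(Y,Y)=0$ for all $Y\in\cN$. For $Y=f+e$ this reads $2\kappa(f,e)=0$. Define $V$ by $e(V)=\kappa(f,e)$.
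\end{proof}

\subsection{Tangential and transversal differential operators}

In this subsection $\Omega$ is a smooth real manifold and $\eta$ is a generalized function on it.

\begin{lem}\label{lem:nonchar}
Let $D$ be a differential operator of order $m\geq1$ with $D\eta=0$. Let $Q$ be a real smooth function vanishing on $\Supp\eta$. If the principal symbol $\sigma_D(dQ)$ is nowhere zero, then $\eta=0$.
\end{lem}

\begin{proof}
Use $Q$ as a local coordinate. Locally $\eta=\sum_{j\le r}\delta^{(j)}(Q)\otimes\eta_j$ by \cite[Theorem 2.3.5]{Hor}. The coefficient of $\delta^{(r+m)}(Q)$ in $D\eta$ is $\sigma_D(dQ)\eta_r$. So $\eta_r=0$, and we conclude by induction on $r$.
\end{proof}

The next lemma is a version of Shalika's argument (see \cite[Proposition 2.10]{Sha}) in which an arbitrary closed set replaces the submanifold.

\begin{lem}\label{lem:trans}
Let $S\supset\Supp\eta$ be closed, and let $I$ be the ideal of real smooth functions vanishing on $S$. Let $D$ be a polynomial, with constant coefficients, in vector fields that preserve $I$. Let $V$ be a complex vector field with $V\eta=D\eta$. If $VQ$ is nowhere zero for some $Q\in I$, then $\eta=0$.
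\end{lem}

\begin{proof}
Restrict $\eta$ to a relatively compact open set. It then has finite order, so $I^r\eta=0$ for large $r$ by \cite[Theorem 2.3.3]{Hor}. It suffices to show that $I^r\eta=0$ with $r\geq1$ implies $I^{r-1}\eta=0$.

A vector field that preserves $I$ preserves $I^r$, and hence the space of generalized functions killed by $I^r$. So $I^r$ kills $D\eta=V\eta$. By the Leibniz rule, $(VR')\eta=0$ for all $R'\in I^r$.

Let $R=Q^aQ_1\cdots Q_b$ with $Q_i\in I$ and $a+b=r-1$. Then $QR\in I^r$ and
$$V(QR)=(a+1)(VQ)R+\sum_{i=1}^b(VQ_i)\,Q^{a+1}\prod_{j\ne i}Q_j .$$
By induction on $b$, each term of the sum kills $\eta$. Since $VQ$ is invertible, $R\eta=0$. The case $a=0$ gives $I^{r-1}\eta=0$.
\end{proof}

\subsection{Characters of congruence subgroups}\label{subsec:cong}

In this subsection $F$ is non-archimedean. We first fix a chart. There are $A$-equivariant isomorphisms of varieties $\eps_+:\fu\to\bU$ and $\eps_-:\bar\fu\to\bar\bU$ whose differentials at $0$ are the identity. Indeed, $\gamma$ grades $F[\bU]$ positively, so weight vectors lifting a basis of $\fu^*$ generate $F[\bU]$, and they do so freely by a dimension count. The same applies to $\bar\bU$. Choose also an analytic chart $\eps_0$ of $M$ at $1$ with identity differential, and put
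$$\eps(X_++X_0+X_-):=\eps_+(X_+)\,\eps_0(X_0)\,\eps_-(X_-),\qquad X_+\in\fu,\quad X_0\in\fm\text{ small},\quad X_-\in\bar\fu.$$
Then $a\eps(X)a^{-1}=\eps(\Ad(a)X)$ for $a\in A$, and by homogeneity $\ell(\eps_+(X_+))=X_1$.

Fix a lattice $L\subset\g$ that is a sum of lattices in the weight spaces of $A$. Put $L_j:=L\cap\g_j$, and let $|\cdot|$ be the norm defined by $L$. For small $X,X'$, and uniformly for $c$ in a compact subset of $G$,
\begin{equation}\label{eq:law}
\eps(X)\eps(X')=\eps\big(X+X'+O(|X||X'|)\big),\qquad c\,\eps(X)c^{-1}=\eps\big(\Ad(c)X+O(|X|^2)\big).
\end{equation}
So $K_n:=\eps(\varpi^nL)$ is a compact open subgroup for large $n$. For $Y\in\g^*$ and large $n$, the formula
$$\theta_{Y,n}(\eps(X)):=\psi_F\big(\varpi^{-4n}Y(X)\big)$$
defines a character of $K_{3n}$, because $4n<6n$.

\begin{lem}[cf.\ \cite{How}]\label{lem:Howe}
Let $E$ be a smooth representation of $G$ generated by $E^K$ for some compact open subgroup $K$. Let $Y\in\g^*$. If $\theta_{Y,n}$ occurs in $E|_{K_{3n}}$ for infinitely many $n$, then $Y\in\cN$.
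\end{lem}

\begin{proof}
For each such $n$, the projection to the $\theta_{Y,n}$-eigenspace is non-zero on some translate $g_nE^K$. Hence $\theta_{Y,n}$ is trivial on $K_{3n}\cap g_nKg_n^{-1}$.

By the Cartan decomposition \cite[\S3.3]{Tit}, $G=CA^+C$, where $C$ is compact and $A^+$ consists of the $a\in A$ with $|\alpha(a)|\geq1$ for all $\alpha\in\Delta$. Write $g_n\in c_nA^+C$ with $c_n\in C$. Passing to a subsequence, assume $c_n\to c$. Choose $m$ with $K_m\subset c'Kc'^{-1}$ for all $c'\in C$. For $a\in A^+$ we have $a^{-1}(K_m\cap P)a\subset K_m$. Therefore
$$g_nKg_n^{-1}\supset c_n(K_m\cap P)c_n^{-1}.$$

Let $X\in\fp$. For large $n$, the element $c_n\eps(\varpi^{4n}X)c_n^{-1}$ lies in $K_{3n}\cap g_nKg_n^{-1}$. By \eqref{eq:law}, the value of $\theta_{Y,n}$ on it is $\psi_F(Y(\Ad(c)X))$ for large $n$. So $\psi_F\circ Y$ is trivial on the vector space $\Ad(c)\fp$, and $Y$ vanishes on this space.
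\end{proof}

\begin{lem}\label{lem:level}
Let $\xi$ be a $\fz$-finite distribution on $G$. Let $E:=C_c^\infty(G)*\xi$, a space of functions on which $G$ acts by left translations. Then $E$ is generated by $E^K$ for some compact open subgroup $K$.
\end{lem}

\begin{proof}
We use two results of \cite{BD}. The category of smooth representations is a product of blocks, whose projectors lie in $\fz$. For any finite set of blocks there is a $K$ such that all representations in these blocks are generated by their $K$-fixed vectors.

The non-zero projections of $\xi$ to the blocks are linearly independent elements of $\fz\xi$, so there are finitely many. Hence $E$ is a quotient of the sum of finitely many block components of $C_c^\infty(G)$.
\end{proof}

\section{Proof of the main result}

\subsection{Sketch of the proof}

We study the elements of $\g$ that preserve the ideal of functions vanishing on $\Supp\xi$. They form a Lie algebra $\fs$. Equivariance gives $\fu\subset\fs$, and nilpotence gives $\fm\subset\fs$. The Casimir element then gives one more vector $V$, which has a non-zero component along every negative simple root. This forces $\fs=\g$.

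In the non-archimedean case there are no differential equations. Instead we use that if $Q$ vanishes on $\Supp\xi$, then $\xi$ is unchanged by multiplication by $\psi_F(cQ)$. On a small neighborhood of suitable shape, $\psi_F(cQ)$ combines with $\psi$ into a character of a conjugate of $K_{3n}$, and Lemma \ref{lem:Howe} applies.

\subsection{Notation and lemmas}

\begin{notn}
Fix $\xi$ as in Theorem \ref{thm:main} and put $S:=\Supp\xi$. For an open $\Omega\subset G$, let $\cI(\Omega)$ be the ideal of $F$-valued functions on $\Omega$ that vanish on $S\cap\Omega$. Here we take smooth functions if $F=\R$, and analytic functions otherwise. Put
$$\fs:=\{X\in\g\mid X\cI(\Omega)\subset\cI(\Omega)\text{ for all }\Omega\}.$$
This is a Lie subalgebra of $\g$.
\end{notn}

The theorem follows from two lemmas, whose proofs occupy \S\S\ref{subsec:gen}--\ref{subsec:padic}.

\begin{lem}\label{lem:tan}
\begin{enumerate}[(i)]
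\item $\fp\subset\fs$.
\item There is a non-degenerate $V\in\g_{-1}\otimes F_s$ such that $VQ$ vanishes on $S\cap\Omega$ for all $\Omega$ and all $Q\in\cI(\Omega)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:gen}
Let $\fs'\subset\g$ be a Lie subalgebra containing $\fp$. If $\fs'\otimes F_s$ contains a non-degenerate element of $\g_{-1}\otimes F_s$, then $\fs'=\g$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:main} and of its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write the vector of Lemma \ref{lem:tan} as $V=\sum b_iV_i$, with $V_i\in\g$ and with $b_i\in F_s$ linearly independent over $F$. Then each $V_i$ lies in $\fs$. By Lemma \ref{lem:gen}, $\fs=\g$. The right-invariant vector fields form a frame, so $\cI$ is stable under the partial derivatives in any local coordinates.

Thus all derivatives of a function in $\cI(\Omega)$ vanish on $S\cap\Omega$. In characteristic zero this proves the first assertion, and for $F=\R$ also its smooth version.

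Now let $F$ have characteristic $p$. Fix $x\in S$ and coordinates $y_1,\dots,y_r$ centered at $x$. Suppose that the stalk $\cI_x$ is non-zero, and let $Q\in\cI_x$ be a non-zero series of minimal order $m\geq1$. Write $Q=\sum_\mu y^\mu Q_\mu$, where $\mu\in\{0,\dots,p-1\}^r$ and each $Q_\mu$ is a series in $y_1^p,\dots,y_r^p$. Applying $\partial^\mu$ and using descending induction on $|\mu|$, we get $Q_\mu\in\cI_x$ for all $\mu$. Some $Q_\mu$ has order at most $m$.

The elements $1,\varpi,\dots,\varpi^{p-1}$ form a basis of $F$ over $F^p$. So this $Q_\mu$ equals $\sum_{i<p}\varpi^iR_i^p$ for convergent series $R_i$, and each $R_i$ vanishes wherever $Q_\mu$ does. Hence $R_i\in\cI_x$. Some $R_i$ has order at most $m/p$, a contradiction. So $\cI_x=0$, and the first assertion holds in all cases.

A non-zero regular function on $\bG$ cannot vanish on a non-empty open subset of $G$. This gives Zariski density. Finally, a submanifold of positive codimension is a countable union of compact sets, each lying in the zero set of a locally defined analytic function with nowhere vanishing differential. If countably many such compact sets covered $S\neq\emptyset$, then by Baire's theorem one of them would contain a non-empty open subset of $S$. This contradicts the first assertion.
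\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spher}]
Choose a non-zero regular function $Q$ that vanishes on $Z$. If a point of $S$ had a neighborhood $\Omega$ with $S\cap\Omega\subset Z$, then $Q$ would vanish on a non-empty open set by Theorem \ref{thm:main}. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Bessel}]
The distribution $\xi_{v,\phi}$ is $\fz$-eigen and left $(U,\psi)$-equivariant. The vectors $\pi^*(\rho)\phi$ form a non-zero $G$-stable subspace of $\tilde\pi$, which is dense by irreducibility. So $\xi_{v,\phi}\neq0$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem:gen}}\label{subsec:gen}

Choose a maximal $F$-torus $\bT\subset\bM$ and extend scalars to $F_s$. The roots of $\bT$ have non-zero and pairwise distinct differentials. In characteristic zero this is clear. In characteristic $p>3$, we have $d\beta\neq0$ because $\langle\beta,\beta^\vee\rangle=2$. If $d\beta=d\beta'$, then the Cartan integers $\langle\beta',\beta^\vee\rangle$ and $\langle\beta,\beta'^\vee\rangle$ are both congruent to $2$ modulo $p$. Each is therefore $2$ or $-3$, and their product lies between $0$ and $4$. So both equal $2$, and $\beta=\beta'$.

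Since $\fs'\supset\ft$, it follows that $\fs'\otimes F_s$ is the sum of $\ft\otimes F_s$ and the root spaces in some set $\Psi$. The structure constants of a Chevalley basis lie in $\{\pm1,\pm2,\pm3\}$, so $\Psi$ is closed. It contains the roots of $\bP$, and so it is the set of roots of a parabolic subgroup $\bP'\supset\bP$ \cite[VI, \S1.7]{Bou}. As $\Psi$ is Galois stable, $\bP'$ is defined over $F$.

The Lie algebra of a proper parabolic $F$-subgroup containing $\bP$ has zero projection to $\g_{-\alpha}$ for some $\alpha\in\Delta$. It thus contains no non-degenerate element, even after extension of scalars. Hence $\bP'=\bG$. \qed

\smallskip
The lemma fails for $SL_3$ in characteristic $3$. There the two simple roots have the same differential, and $\fp+FV$ is a subalgebra for every $V\in\g_{-1}$.

\subsection{Proof of Lemma \ref{lem:tan} in the real case}

Let $\Omega'$ be an open set that meets $S$. The space $\fz\xi|_{\Omega'}$ is finite-dimensional and non-zero, so it contains a $\fz$-eigen distribution $\eta\neq0$. This $\eta$ is supported in $S$ and satisfies $X\eta=f(X)\eta$ for $X\in\fu$. Let $Q\in\cI(\Omega)$ and $x\in S\cap\Omega$. In each step below we reach a contradiction by finding a neighborhood $\Omega'$ of $x$ on which any such $\eta$ must vanish.

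(i) If $XQ(x)\neq0$ for some $X\in\fu$, apply Lemma \ref{lem:nonchar} to the operator $X-f(X)$.

Suppose next that $dQ(x)$ vanishes on $\fu$ but not on $\fm$. Fix a non-degenerate invariant form on $\g$. It identifies $dQ(x)$ with an element $Y\in\fp$ with $Y_0\neq0$. The element $Y_0$ is semisimple, since $\bM$ is anisotropic modulo its center. So there is an invariant homogeneous polynomial $R$ of positive degree with $R(Y_0)\neq0$. Contracting $Y$ to $Y_0$ by $\gamma$, we get $R(Y)=R(Y_0)\ne0$. The symmetrization $z\in\fz$ of $R$ has principal symbol $\pm R$, which is non-zero on $dQ$ near $x$. Apply Lemma \ref{lem:nonchar} to $z-c$, where $c$ is the eigenvalue of $z$ on $\eta$.

Hence $dQ(x)$ vanishes on $\fp$, which proves (i).

(ii) Let $E_i$ be a basis of $\fu$ consisting of root vectors, and let $\bar E_i$ be the dual basis of $\bar\fu$. The Casimir element acts as $2\sum\bar E_iE_i+D$, where $D$ is a polynomial in vector fields from $\fm$. Put
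$$V:=2\sum f(E_i)\bar E_i\in\g_{-1}\otimes\C .$$
This vector is non-degenerate because $f$ is. If $c$ is the Casimir eigenvalue of $\eta$, then $V\eta=(c-D)\eta$. By (i), the vector fields from $\fm$ preserve $\cI(\Omega')$. If $VQ(x)\neq0$, choose $\Omega'$ on which $VQ$ has no zeros. Then Lemma \ref{lem:trans} gives $\eta=0$. \qed

\subsection{Proof of Lemma \ref{lem:tan} in the non-archimedean case}\label{subsec:padic}

We use the notation of \S\S\ref{subsec:cong}, and let $n$ run over large multiples of $d$.

\begin{notn}
Put $a_n:=\gamma(\varpi^{-4n/d})$, so that $\Ad(a_n)$ acts on $\g_j$ by $\varpi^{-4nj}$. Put $J_n:=a_nK_{3n}a_n^{-1}$. Then $J_n=U_n\bar P_n$, where $U_n:=J_n\cap U$ and
\begin{equation}\label{eq:box}
\bar P_n:=J_n\cap\bar P=\eps\big(\varpi^{3n}L_0\oplus\varpi^{7n}L_{-1}\oplus\varpi^{11n}L_{-2}\oplus\cdots\big).
\end{equation}
The groups $\bar P_n$ decrease and form a basis of neighborhoods of $1$ in $\bar P$.
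\end{notn}

For $x\in G$, the set $U\bar Px\cong U\times\bar P$ is open. By equivariance there is a unique distribution $\eta_x$ on $\bar P$ such that
$$\xi(\rho)=\eta_x\Big(\bar p\mapsto\int_U\rho(u\bar px)\psi(u)\,du\Big),\qquad\rho\in C_c^\infty(U\bar Px).$$
We have $\Supp\eta_x=\{\bar p\mid\bar px\in S\}$ and $\eta_{\bar px}(1_{\bar P_n})=\eta_x(1_{\bar P_n\bar p})$. Call $x$ \emph{good} if $\eta_x(1_{\bar P_n})\neq0$ for all large $n$. Good points lie in $S$.

\begin{lem}\label{lem:good}
The good points are dense in $S$.
\end{lem}

\begin{proof}
Let $x\in S$. Every neighborhood of $1$ in $\bar P$ contains a coset $\bar P_n\bar p_n$ of non-zero $\eta_x$-mass. This coset is a finite disjoint union of cosets of $\bar P_{n+d}$, and one of them has non-zero mass. Continuing, we get nested cosets of non-zero mass. They meet in a point $\bar p$, and $\bar px$ is good.
\end{proof}

\begin{lem}\label{lem:key}
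Let $x\in\Omega$ be good and let $Q\in\cI(\Omega)$. Let $j\geq0$ and $Y'\in\g_{-j}^*$. Suppose that, as $n\to\infty$,
$$\sup_{\eps(X)\in\bar P_n}\big|Q(\eps(X)x)-Y'(X)\big|=o\big(q^{-4(j+1)n}\big).$$
Then $f+Y'\in\cN$.
\end{lem}

\begin{proof}
Put $Y:=f+Y'$. Define a character of $J_n$ by $\chi_n(g):=\theta_{Y,n}(a_n^{-1}ga_n)$. Explicitly,
$$\chi_n(\eps(X))=\psi_F\big(f(X_1)+\varpi^{-4(j+1)n}Y'(X_{-j})\big).$$
So $\chi_n=\psi$ on $U_n$. By the assumption, for large $n$ and all $\bar p\in\bar P_n$,
$$\chi_n(\bar p)=\psi_F\big(\varpi^{-4(j+1)n}Q(\bar px)\big).$$
This locally constant function equals $1$ on $\bar P_n\cap\Supp\eta_x$.

Let $E$ be as in Lemma \ref{lem:level}, and define $w_n\in E$ by $w_n(y):=\int_{J_n}\chi_n(g)^{-1}\xi(gy)\,dg$. For large $n$,
$$w_n(x)=\vol(U_n)\,\eta_x\big(1_{\bar P_n}\chi_n^{-1}\big)=\vol(U_n)\,\eta_x\big(1_{\bar P_n}\big)\neq0 .$$
The group $J_n$ acts on $w_n$ by $\chi_n^{-1}$. Hence $K_{3n}$ acts on $a_n^{-1}w_n\neq0$ by $\theta_{-Y,n}$. Lemmas \ref{lem:level} and \ref{lem:Howe} give $-Y\in\cN$, and so $Y\in\cN$.
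\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tan}]
Let $Q\in\cI(\Omega)$. By Lemma \ref{lem:good} and continuity, it is enough to check the required vanishing at a good point $x\in\Omega$. We expand $Q(\eps(X)x)$ as a power series in $X\in\bar\fp$. It has no constant term, and its linear term is $dQ(x)$. By \eqref{eq:box}, for $\eps(X)\in\bar P_n$ we have
$$|X_0|\le q^{-3n},\qquad|X_{-1}|\le q^{-7n},\qquad|X_{-i}|\le q^{-11n}\ \text{ for }i\geq2 .$$

(i) The set $S$ is $U$-stable, so $\fu\subset\fs$. Let $h\in\g_0^*$ be the restriction of $dQ(x)$ to $\fm$. On $\bar P_n$,
$$Q(\eps(X)x)-h(X)=O(q^{-6n}).$$
Lemma \ref{lem:key} with $j=0$ gives $f+h\in\cN$. This functional vanishes on $\bar\fu$, so $h=0$ by Lemma \ref{lem:nilp}(i). Thus $\fm\subset\fs$.

(ii) Applying (i) twice, we get $X'Q(x)=X''X'Q(x)=0$ for all $X',X''\in\fm$. So the function $X_0\mapsto Q(\eps_0(X_0)x)$ has zero differential and zero Hessian at $0$. As $2\neq0$ in $F$, it is $O(|X_0|^3)$.

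Let $e\in\g_{-1}^*$ be the restriction of $dQ(x)$ to $\g_{-1}$. Every monomial of $Q(\eps(X)x)-e(X)$ is divisible by three coordinates of $X_0$, or by a coordinate of $X_{-1}$ times another coordinate, or by a coordinate of some $X_{-i}$ with $i\geq2$. Hence on $\bar P_n$,
$$Q(\eps(X)x)-e(X)=O(q^{-9n}).$$
Lemma \ref{lem:key} with $j=1$ gives $f+e\in\cN$. For the vector $V$ of Lemma \ref{lem:nilp}(ii) we conclude that $VQ(x)=e(V)=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:counter}}

Realize $GU(1,1)$ as the group of $g\in GL_2(\C)$ that multiply the Hermitian form $|z_1|^2-|z_2|^2$ by a scalar $\nu(g)\in\R^\times$. Then $G=GU(1,1)\times\R^\times$ is the group of real points of a connected quasi-split reductive group. Put $\theta(g,x):=(\bar g,\nu(g)/x)$. This is an algebraic involution, and
$$H=G^\theta=\{(xh,x)\mid h\in O(1,1),\ x\in\R^\times\}.$$

The flag variety of $G$ is the unit circle $S^1$, on which $g$ acts by a M\"obius transformation. The group $SO(1,1)$ fixes $\pm1$ and is transitive on each of the two remaining arcs. The element $\diag(1,-1)\in O(1,1)$ acts by $z\mapsto-z$ and swaps these arcs. So $H$ has one open orbit on $S^1$, that is, $k=1$.

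Let $\pi_0:=C^\infty(S^1)/\C=D_+\oplus D_-$, where $D_\pm$ is the closed span of the $z^{\pm n}$ with $n\geq1$. The $D_\pm$ are the two inequivalent discrete series of $SU(1,1)$ with trivial infinitesimal character. Elements with $\nu>0$ preserve the unit disc, hence each summand. Elements with $\nu<0$ swap the summands. So $\pi_0$ is irreducible. It factors through $PGL_2(\R)$ and is infinite-dimensional, so it is generic.

Let $\pi$ be the twist of $\pi_0$ by the character $\det(g)/\nu(g)$, whose value at $(xh,x)\in H$ is $\det h$. For $\varphi=\varphi_++\varphi_-\in D_+\oplus D_-$ put
$$\phi_\pm(\varphi):=\varphi_\pm(1)-\varphi_\pm(-1).$$
These are two linearly independent continuous functionals. The group $H$ preserves $D_+$ and $D_-$, and $(xh,x)$ fixes or swaps the points $\pm1$ according to the sign of $\det h$. Hence $\phi_+$ and $\phi_-$ are $H$-invariant on $\pi$, and $\dim(\pi^*)^H\geq2>k$.

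Finally, let $v\ne0$ be a Whittaker functional on $\tilde\pi$. The map $\phi\mapsto\xi_{v,\phi}$ is injective by Corollary \ref{cor:Bessel}. So $\xi_{v,\phi_+}$ and $\xi_{v,\phi_-}$ give two linearly independent $(U,\psi)$-equivariant distributions on $G/H$ with the same $\fz$-eigenvalue. \qed

\end{document}
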